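\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\begin{document}

\title{Proper infiniteness of $C(X)$-algebras\\ and the dimension of $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the local-to-global problem for proper infiniteness
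over every finite dimensional compact Hausdorff space $X$, and for all
matrix sizes. The algebra $M_n(A)$ is properly infinite for every unital
$C(X)$-algebra $A$ with properly infinite fibres if and only if
$n>\dim X$. If only the $k\times k$ matrices over the fibres are assumed
properly infinite, the condition becomes $n\ge k(\dim X+1)$. Below this
threshold there are continuous nuclear counterexamples, and when $X$ is
connected $M_n(A)$ can be finite. Over the $n$-torus we obtain a locally
trivial bundle with properly infinite fibre for which $M_n(A)$ is finite.
\end{abstract}

\section{Introduction}

\noindent Let $A$ be a unital $C(X)$-algebra all of whose fibres are
properly infinite. Blanchard, Rohde and R\o rdam, \cite{BRR}, asked
whether $A$ must be properly infinite, and they proved that this is the
same as asking whether all unital properly infinite \Cs s are
$K_1$-injective. They showed that the answer is yes when $X$ is totally
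disconnected, and that for any $X$ some matrix algebra $M_n(A)$ is
properly infinite; see also \cite{Bla}. Their argument gives $n=2^{m-1}$,
where $m$ is the number of sets in a cover of $X$ that depends on $A$.

Ravnanger, R\o rdam and Toyota, \cite{RRT}, have recently shown that
proper infiniteness does not imply $K_1$-injectivity. Consequently there
is a counterexample over $[0,1]$, namely the test algebra of
\cite[Example~4.1]{BRR}. The $2\times2$ matrices over that algebra are
properly infinite, \cite[Proposition~4.4]{BRR}. These results do not tell
over which spaces proper infiniteness can be lost, how much of it can be
lost, or whether the topology of $X$ plays any part.

In this paper we show that the loss is measured exactly by the dimension
of $X$. If $X$ is finite dimensional, then the least $n$ that works for
all $A$ is $\dim X+1$. If the fibres only become properly infinite after
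tensoring with $M_k$, the least $n$ is $k(\dim X+1)$
(Theorem~\ref{thm:main}). For arbitrary compact Hausdorff spaces, $n=1$
works precisely when $\dim X=0$, and $n=2$ works precisely when
$\dim X\le1$. Over the Hilbert cube no $n$ works. The examples are
continuous and nuclear, and over connected spaces they pass directly from
finite to properly infinite at the critical matrix size. The loss is not
caused by singularities of the field, since over tori it is attained by
locally trivial bundles (Theorem~\ref{thm:torus}).

This should be compared with stability and with absorption of a strongly
self-absorbing \Cs. For separable algebras those properties pass from the
fibres to the algebra whenever $X$ is finite dimensional, \cite{HRW}, and
the value of the dimension is irrelevant.

The upper bound is a standard colouring argument, and the work lies in
the examples. Euler classes were used to produce finite projections by
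Villadsen, \cite{Vil}, and R\o rdam, \cite{Ror}. The use of a weakly
compact convex set as parameter space goes back to Dixmier and Douady,
\cite{DD}. Our starting point is the construction in \cite{RRT}, where one
takes the field of GNS representations over the state space of a Cuntz
algebra and removes the cyclic vector. From \cite{RRT} we also take the
idea of using states that nearly annihilate an operator which is about to
lose its invertibility. The obstruction found there concerns a single
path of unit vectors. We remove an orthonormal $n$-frame, pass to the
fixed points of the group $U(n)$ that rotates the frame, and prove that
any $n$ invariant sections of what remains have a common zero set which
carries all the cohomology of $X$ (Proposition~\ref{prop:zeros}). This is
what allows us to detect every dimension.

\section{An upper bound}

\noindent Throughout, $X$ is a non-empty compact Hausdorff space. A unital
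$C(X)$-algebra is a unital \Cs{} $A$ together with a unital
$^*$-homomorphism from $C(X)$ to its centre. For $F\subseteq X$ closed we
let $A_F=A/C_0(X\setminus F)A$, and $A_x=A_{\{x\}}$ is the fibre at $x$.
The image $a_x\in A_x$ of $a\in A$ satisfies
\begin{equation}\label{eq:fibrenorm}
\|a_x\|=\inf\{\|fa\| : f\in C(X),\ 0\le f\le1,\ f(x)=1\}.
\end{equation}
Thus $x\mapsto\|a_x\|$ is upper semi-continuous. If it is continuous for
all $a$, then $A$ is said to be \emph{continuous}.

A projection $p$ is properly infinite if $p\oplus p\precsim p$, and we
allow $p=0$. A properly infinite projection dominates every projection in
the ideal that it generates. If $M_n(A)$ is properly infinite, then so is
$M_m(A)$ for all $m\ge n$.

\begin{lemma}\label{lm:partition}
Let $A$ be a unital $C(X)$-algebra, and let $f_1,\dots,f_m$ be a partition
of unity on $X$ with supports $F_1,\dots,F_m$. If each $A_{F_i}$ is
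properly infinite, then $M_m(A)$ is properly infinite.
\end{lemma}

\begin{proof}
For each $i$ lift $2m$ isometries in $A_{F_i}$ with orthogonal ranges to
elements $a_{i,1},\dots,a_{i,2m}$ in $A$. As $f_i$ annihilates
$C_0(X\setminus F_i)A$ we have $f_ia_{i,j}^*a_{i,l}=\delta_{jl}f_i$. Hence
the $m\times2m$ matrix $v=(f_i^{1/2}a_{i,j})$ satisfies $v^*v=1_{2m}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $X$ has covering dimension $d<\infty$. If $A$ is a unital
$C(X)$-algebra and $M_k(A_x)$ is properly infinite for all $x\in X$, then
$M_{k(d+1)}(A)$ is properly infinite.
\end{proposition}

\begin{proof}
Replacing $A$ with $M_k(A)$ we may assume that $k=1$. By
\cite[Lemma~2.10]{BRR} each point has a closed neighbourhood $F$ such that
$A_F$ is properly infinite. The interiors of these sets have a finite open
refinement which is the union of $d+1$ families of pairwise disjoint sets
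(Ostrand's theorem, see \cite[Section~3.2]{Eng}). Take a partition of
unity with supports inside the sets of this refinement, and let $f_i$ be
the sum of the functions belonging to the $i$th family. If $F_i$ is the
support of $f_i$, then $A_{F_i}$ is a finite direct sum of properly
infinite algebras. Now apply Lemma~\ref{lm:partition}.
\end{proof}

\section{A Hilbert module over a space of frames}\label{sec:module}

\noindent In this section and the next we fix an integer $n\ge1$, a finite
group $\Gamma$ of odd order, and a compact Hausdorff space $Y$ with a free
action of $\Gamma$ such that $X=Y/\Gamma$. The group $\Gamma$ is needed
only for the locally trivial examples. For the main theorem one can take
$\Gamma$ trivial and $Y=X$.

Let $B=\cO_\infty$, with generating isometries $s_\alpha$ indexed by the
disjoint union $\Gamma\sqcup\N$. Let $\Gamma$ act on the index set by
translation on $\Gamma$ and trivially on $\N$, and let $\beta$ be the
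induced action on $B$. Put $G=U(n)\times\Gamma$. We number the rows and
columns of $M_{n+1}(B)$ by $0,1,\dots,n$, we write $e_{ij}$ for the matrix
units, and for $u\in U(n)$ we put $\hat u=1\oplus u$. An element
$g=(u,\gamma)$ of $G$ acts on $Y$ through $\gamma$, on $M_{n+1}(B)$ by
$gb=\hat u\beta_\gamma(b)\hat u^*$, and on functionals by
$(g\varphi)(b)=\varphi(g^{-1}b)$.

Let $\varphi$ be a positive functional on $M_{n+1}(B)$. The space
$M_{1,n+1}(B)$ of rows has the semi-inner product
$\langle a,b\rangle=\varphi(a^*b)$. Let $H_\varphi$ be the associated
Hilbert space, on which $B$ acts by left multiplication, and let
$\xi_0,\dots,\xi_n\in H_\varphi$ be the classes of the unit rows. We write
$\xi$ for the column formed by these vectors. For $a\in M_{r,n+1}(B)$ the
vector $a\xi\in H_\varphi^r$ then satisfies
\begin{equation}\label{eq:norm}
\|a\xi\|^2=\varphi(a^*a).
\end{equation}
Let $Q$ be the set of those positive $\varphi$ for which
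$$\varphi(e_{00})=1,\qquad \varphi(e_{ij})=\delta_{ij}\quad(1\le i,j\le n).$$
These conditions say that $\xi_0$ is a unit vector and that
$\xi_1,\dots,\xi_n$ are orthonormal. The set $Q$ is convex, $G$-invariant,
and compact and metrizable in the weak$^*$ topology.

Let $Z$ be a non-empty closed $G$-invariant subset of $Y\times Q$. Define
$E_Z$ to be the Hilbert $C(Z)$-module obtained from $C(Z,M_{1,n+1}(B))$ by
separation and completion with respect to
$$\langle a,b\rangle(z)=\varphi\big(a(z)^*b(z)\big),\qquad z=(y,\varphi)\in Z.$$
Its fibre at $z$ is $H_\varphi$, and each $\xi_j$ is an element of $E_Z$.
The formula
\begin{equation}\label{eq:action}
(ga)(z)=\beta_\gamma\big(a(g^{-1}z)\big)\hat u^*
\end{equation}
gives a continuous action of $G$ on $E_Z$ with
$\langle ga,gb\rangle(z)=\langle a,b\rangle(g^{-1}z)$. It fixes $\xi_0$,
and it transforms $\xi_1,\dots,\xi_n$ by a scalar unitary matrix. The
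algebra $C(Z,B)$ acts on $E_Z$ by adjointable operators, and $G$ acts
continuously on the \Cs
$$\cD_Z=C(Z,B)+\cK(E_Z)\subseteq\cL(E_Z).$$
Let $D_Z$ be the fixed point algebra. It contains $C(X)$ in its centre,
and it is properly infinite because it contains $s_\alpha$ for
$\alpha\in\N$. Let $\theta$ and $1-p$ be the projections onto the
submodules generated by $\xi_0$ and by $\xi_1,\dots,\xi_n$, respectively.
Both belong to $D_Z$. The algebras that we shall study are the unital
$C(X)$-algebras
$$A_Z=pD_Zp.$$

For an index $\alpha$ and $\varphi\in Q$ put
$$h_\alpha(\varphi)=\Big\|\big(\langle\xi_i,s_\alpha s_\alpha^*\xi_j\rangle
\big)_{i,j=1}^n\Big\|.$$
This is a continuous convex function from $Q$ to $[0,1]$, and
$h_{\gamma\alpha}(g\varphi)=h_\alpha(\varphi)$. It equals the norm of
$s_\alpha^*(1-p)s_\alpha$ on $H_\varphi$. The matrices above are positive
and the sum of their traces is at most $n$. Therefore
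\begin{equation}\label{eq:h}
s_\alpha^*ps_\alpha\ge1-h_\alpha\quad\text{in }\cD_Z,
\qquad\qquad \sum_\alpha h_\alpha\le n.
\end{equation}

For $a\in M_r(\cD_Z)$ and $z=(y,\varphi)$ we write $a(z)$ for the operator
induced by $a$ on $H_\varphi^r$.

\begin{lemma}\label{lm:structure}
Let $Z$ be as above.
\begin{enumerate}
\item[(i)] The function $z\mapsto\|a(z)\|$ is continuous for each
$a\in M_r(\cD_Z)$.
\item[(ii)] $A_Z$ is nuclear, and it is separable if $Y$ is metrizable.
\item[(iii)] If $f\in M_r(D_Z)$ is a projection such that $f(z)$ is
non-compact for all $z\in Z$, then $f$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B$ is simple, unital and infinite dimensional, no non-zero element of
$B$ acts compactly on $H_\varphi$. In particular
$\cD_Z/\cK(E_Z)=C(Z,B)$.

(i). It suffices to treat $r=1$, the general case being the same. The
function is the supremum of the continuous functions
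$z\mapsto\|(a\eta)(z)\|$ with $\|\eta\|\le1$, so it is lower
semi-continuous. Write $a=b+k$ with $b\in C(Z,B)$ and $k\in\cK(E_Z)$. If
$a(z)=0$, then $b(z)=0$ and $k(z)=0$, whence
$a\in C_0(Z\setminus\{z\})\cD_Z$. Thus $\|a(z)\|$ is the fibre norm of the
$C(Z)$-algebra $\cD_Z$, which is upper semi-continuous.

(ii). The algebra $\cD_Z$ is an extension of nuclear \Cs s. Nuclearity
passes to fixed point algebras of compact groups and to corners. The last
claim is clear.

(iii). Let $I$ be the ideal in $D_Z$ generated by the entries of $f$, and
put $J=D_Z\cap\cK(E_Z)$. Then $D_Z/J=C(Z,B)^G$. As $U(n)$ acts trivially
on $B$ and $\Gamma$ acts freely on $Z/U(n)$, this is the section algebra
of a locally trivial bundle over $Z/G$ with simple fibre $B$. The image of
$f$ vanishes nowhere, so $I+J=D_Z$. Hence $D_Z/I$ is a quotient of the
liminal algebra $J$. Being also unital and properly infinite, it is zero.
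\end{proof}

\begin{lemma}\label{lm:sections}
Suppose that $M_n(A_Z)$ is properly infinite, or that $Z$ is connected and
$M_n(A_Z)$ is infinite. Then there are $G$-invariant elements
$\zeta_1,\dots,\zeta_n$ of $E_{Y\times Q}$ such that
$p\zeta_1,\dots,p\zeta_n$ have no common zero in $Z$.
\end{lemma}

\begin{proof}
We first show that $\theta\precsim p\otimes1_n$ over $D_Z$. In the first
case this holds because $p$ is full by Lemma~\ref{lm:structure}~(iii).

In the second case let $w$ be a non-unitary isometry in $M_n(A_Z)$, and
put $f=p\otimes1_n-ww^*$. By Lemma~\ref{lm:structure}~(i), $f(z)\ne0$ for
all $z$. Suppose that $f(z)$ is compact for some $z$. Then the isometry
$w(z)+(1-p(z))\otimes1_n$ is Fredholm of non-zero index. But it is a
compact perturbation of an element of $M_n(B)$, and that element is
unitary modulo the compacts and hence unitary. This is a contradiction. So
$f$ is full, and $\theta\precsim f\otimes1_r$ for some $r$. The
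projections $w^jf(w^*)^j$, $j\ge0$, are pairwise orthogonal, so
$f\otimes1_r\precsim p\otimes1_n$.

We thus have $w_1,\dots,w_n\in pD_Z$ with $\sum w_j^*w_j=\theta$. The
elements $w_j\xi_0\in pE_Z$ are invariant, and
$\sum\|(w_j\xi_0)(z)\|^2=1$ for all $z\in Z$. Approximate them closely by
continuous rows on $Z$, extend these rows to $Y\times Q$, and average over
$G$.
\end{proof}

\section{The zeros of invariant sections}

\noindent All cohomology below is \v Cech cohomology. We say that a
continuous map $S\to X$ of compact Hausdorff spaces is
\emph{cohomologically injective} if
$$H^*(X,X_0;R)\to H^*(S,S_0;R)$$
is injective for every closed set $X_0\subseteq X$, with preimage $S_0$,
and for every commutative ring $R$. If a composition $S'\to S\to X$ has
this property, then so does $S\to X$. By continuity of \v Cech cohomology
the property passes to decreasing intersections of compact subsets of a
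space over $X$.

We need the following well-known form of the transfer, cf.\ \cite{Dold}.

\begin{lemma}\label{lm:transfer}
Let $\cN\to X$ be a locally trivial bundle of oriented $r$-manifolds. Let
$\Psi$ be a continuous section of an oriented real vector bundle of rank
$r$ over an open subset of $\cN$, and suppose that the zero set $\Sigma$
of $\Psi$ is compact. Then the degree of $\Psi$ on the fibre over $x$
(its number of zeros, counted with signs) is a locally constant function
of $x$. If it is $\pm1$ for all $x$, then $\Sigma\to X$ is cohomologically
injective.
\end{lemma}

\begin{proof}
The Thom class pulls back to a class $\kappa\in H^r_\Sigma(\cN;\Z)$ with
supports in $\Sigma$. Its integral along the fibres is an element of
$H^0(X;\Z)$ whose value at $x$ is the degree over $x$. Put
$O=X\setminus X_0$, so that $H^*(X,X_0;R)=H^*_c(O;R)$, and consider
$$H^j_c(O;R)\longrightarrow H^j_c(\Sigma|_O;R)
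\stackrel{\cup\,\kappa}{\longrightarrow}H^{j+r}_c(\cN|_O;R)
\stackrel{\int}{\longrightarrow}H^j_c(O;R).$$
By the projection formula the composition is multiplication by the degree.
(See \cite[Chapters~II and III]{KS} for integration along the fibres, base
change and the projection formula.)
\end{proof}

\noindent The next proposition is modelled on the fact that the Euler
class of the sum of $n$ copies of the quotient bundle generates the top
cohomology of a Grassmannian of $n$-planes. We shall look for a matrix
$M\in M_n$ that expresses the given sections as combinations of
$\xi_1,\dots,\xi_n$. Once finitely many values of $\varphi$ are frozen,
this is a linear equation for $\xi_1,\dots,\xi_n$. The difficulty is that
the operator in that equation need not be invertible.

\begin{proposition}\label{prop:zeros}
Let $\zeta_1,\dots,\zeta_n$ be $G$-invariant elements of $E_{Y\times Q}$,
and let $S\subseteq Y\times Q$ be the set of common zeros of
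$p\zeta_1,\dots,p\zeta_n$. Then $S/G\to X$ is cohomologically injective.
\end{proposition}

\begin{proof}
Let $\zeta$ be the column formed by the $\zeta_j$. For $0<\ep<1/2$ put
$$S_\ep=\{z\in Y\times Q:\|(p\zeta)(z)\|\le2\ep\}.$$
It suffices to show that each $S_\ep/G\to X$ is cohomologically injective.
Fix $\ep$, and put $\delta=\ep^2/(2n+2)$.

\medskip\noindent\emph{Step 1: Reduction to finitely many values of
$\varphi$.} By the definition of $E_{Y\times Q}$ and the Stone--Weierstrass
theorem, $\zeta$ is within $\ep$ of $a\xi$ for some continuous function
$a\colon Y\times Q\to M_{n,n+1}(B)$ that depends on $\varphi$ only through
its values on finitely many self-adjoint elements. These lie in a finite
dimensional $G$-invariant real space of self-adjoint elements. Let $V$ be
the real dual of that space, and let $q(\varphi)\in V$ be the restriction
of a hermitian functional $\varphi$. We may regard $a$ as a bounded
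continuous function on $Y\times V$. Since $\zeta$ is invariant, we may
average $a$ with respect to \eqref{eq:action}. We then have
\begin{equation}\label{eq:a}
\|\zeta(y,\varphi)-a(y,q(\varphi))\xi\|\le\ep,\qquad
a(\gamma y,g\omega)=\beta_\gamma(a(y,\omega))\hat u^*,
\end{equation}
for all $y\in Y$, $\varphi\in Q$, $\omega\in V$ and $g=(u,\gamma)\in G$.

Let $c\in M_{n,1}(B)$ be a column of $n$ distinct generators with indices
in $\N$. Put $W=[0,1]\times Y\times M_n\times V$, and let $G$ act on $W$
by $g(t,y,M,\omega)=(t,\gamma y,Mu^*,g\omega)$. For
$m=(t,y,M,\omega)\in W$ put
$$C(m)=(0\ \ M)-(1-t)(c\ \ 0)-t\,a(y,\omega)\in M_{n,n+1}(B).$$
Write $C(m)=(-v(m)\ \ L(m))$ with $v(m)\in M_{n,1}(B)$ and
$L(m)\in M_n(B)$. Then
\begin{equation}\label{eq:cov}
v(gm)=\beta_\gamma(v(m)),\qquad L(gm)=\beta_\gamma(L(m))u^*.
\end{equation}
Let $\mu(m)=\|L(m)^{-1}\|^{-2}$ if $L(m)$ is invertible, and let
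$\mu(m)=0$ otherwise. This function is continuous and $G$-invariant. Put
$\Omega=\{m\in W:\mu(m)>0\}$.

\medskip\noindent\emph{Step 2: Approximate solutions.} We construct a
continuous equivariant map $\Phi$ from $\Omega$ to the positive
functionals on $M_{n+1}(B)$ such that
\begin{equation}\label{eq:Phi}
\Phi(m)(e_{00})=1,\qquad \Phi(m)\big(C(m)^*C(m)\big)\le\ep^2.
\end{equation}
Fix a $\Gamma$-invariant state $\rho$ on $B$, and put
$$w(m)=\begin{pmatrix}1\\ L(m)^{-1}v(m)\end{pmatrix},\qquad
\Phi_0(m)(b)=\rho\big(w(m)^*b\,w(m)\big).$$
By \eqref{eq:cov}, $w(gm)=\hat u\beta_\gamma(w(m))$, so $\Phi_0$ is
equivariant. It takes the value $1$ on $e_{00}$, and it vanishes on
$C(m)^*C(m)$ because $C(m)w(m)=0$.

Let $\Omega_1=\{m:0<\mu(m)<2\delta\}$. For $m\in\Omega_1$ the number
$\mu(m)$ is the least spectral value of $L(m)^*L(m)$. Hence there is a
state $\sigma$ on $M_{n+1}(B)$ with
$$\sigma(e_{00})=0,\qquad \sigma\big(C(m)^*C(m)\big)<2\delta.$$
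These conditions are convex in $\sigma$ and open in $m$. The space
$\Omega_1$ is $\sigma$-compact, and hence paracompact, so a partition of
unity gives a continuous choice $m\mapsto\sigma(m)$. Since
$C(gm)^*C(gm)=g\big(C(m)^*C(m)\big)$, we can make this choice equivariant
by replacing it with $\int_Gg^{-1}\sigma(gm)\,dg$. Take a continuous
function $\chi\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,\delta]$ and
$0$ on $[2\delta,\infty)$, and put
$$\Phi(m)=\Phi_0(m)+(n+1)\chi(\mu(m))\sigma(m).$$
The last term is understood to be zero outside $\Omega_1$. Then
\eqref{eq:Phi} holds.

\medskip\noindent\emph{Step 3: The equation.} Let $V_0$ be the
$n^2$-dimensional real space of hermitian functionals on the lower right
scalar block $M_n\subseteq M_{n+1}(B)$. Define a continuous equivariant
map
$$\Psi\colon\Omega\to V\oplus V_0,\qquad
\Psi(m)=\big(\omega-q(\Phi(m)),\ \Phi(m)|_{M_n}-\Tr\big),$$
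and let $\Sigma$ be its zero set. Thus $m\in\Sigma$ if and only if
$\Phi(m)\in Q$ and $q(\Phi(m))=\omega$.

We claim that $\Sigma$ is compact. Let $m\in\Sigma$. Then
$\omega$ lies in the compact set $q(Q)$. The value of $\Phi(m)$ on
$e_{11}+\dots+e_{nn}$ is $n$, while that of $(n+1)\sigma(m)$ is $n+1$. So
$\chi(\mu(m))<1$, and therefore $\mu(m)\ge\delta$. In $H_{\Phi(m)}$ the
vectors $\xi_1,\dots,\xi_n$ are orthonormal, so $\|(0\ \ M)\xi\|$ is the
Hilbert--Schmidt norm of $M$. By \eqref{eq:norm} and \eqref{eq:Phi},
\begin{equation}\label{eq:residual}
\big\|(0\ \ M)\xi-(1-t)c\xi_0-t\,a(y,\omega)\xi\big\|\le\ep,
\end{equation}
which bounds $M$. Hence $\Sigma$ is a closed and bounded subset of the
set $\{\mu\ge\delta\}$, which is closed in $W$. This proves the claim.

Let $N^\circ$ be the open set of points of $M_n\times V$ with trivial
stabilizer in $U(n)$. If $m\in\Omega$ is fixed by $u\in U(n)$, then
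$L(m)=L(m)u^*$ by \eqref{eq:cov}, and so $u=1$. Thus
$\Omega\subseteq[0,1]\times Y\times N^\circ$. The quotient
$$\cN=([0,1]\times Y\times N^\circ)/G\longrightarrow[0,1]\times X$$
is a locally trivial bundle with fibre the manifold $N^\circ/U(n)$, which
has dimension $n^2+\dim V$. The map $\Psi$ defines a section over
$\Omega/G$ of the vector bundle associated with $V\oplus V_0$, and this
bundle has rank $n^2+\dim V$. As $U(n)$ is connected and $\Gamma$ has odd
order, $G$ acts with positive determinant in every finite dimensional real
representation. So the fibres of $\cN$ and the vector bundle are oriented,
and Lemma~\ref{lm:transfer} applies.

\medskip\noindent\emph{Step 4: The degree.} Let $t=0$ and fix $y$. Then
$L(m)=M$ and $v(m)=c$. Suppose that $m\in\Sigma$. In $H_{\Phi(m)}$ the
entries of $c\xi_0$ are orthonormal, and so are $\xi_1,\dots,\xi_n$. It
follows from \eqref{eq:residual} that
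$\|\lambda M\|\ge(1-\ep)\|\lambda\|$ for all scalar rows $\lambda$. Hence
$\mu(m)\ge(1-\ep)^2>2\delta$, and $\Phi=\Phi_0$ near $m$.

For $t=0$ the functional $\Phi_0(m)$ depends only on $M$, and its
restriction to $M_n$ is $b\mapsto\Tr(b(M^*M)^{-1})$. Each $U(n)$-orbit
with $M$ invertible contains exactly one point with $M$ positive. In these
coordinates, and with $V_0$ identified with the hermitian matrices, the
section is
$$(M,\omega)\mapsto\big(\omega-q(\Phi_0(M)),\ M^{-2}-1\big)$$
on the set where $\mu>2\delta$. It has exactly one zero, at $M=1$, and its
derivative there is invertible. So the degree is $\pm1$ when $t=0$, and
hence also when $t=1$.

Let $\Sigma_1$ be the part of $\Sigma$ where $t=1$. By
Lemma~\ref{lm:transfer}, $\Sigma_1/G\to X$ is cohomologically injective.
For $m\in\Sigma_1$ it follows from \eqref{eq:a} and \eqref{eq:residual}
that $\zeta(y,\Phi(m))$ is within $2\ep$ of $(0\ \ M)\xi$, and the entries
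of the latter vector are annihilated by $p$. Thus $m\mapsto(y,\Phi(m))$ is
a continuous equivariant map from $\Sigma_1$ to $S_\ep$. The map
$\Sigma_1/G\to X$ therefore factors through $S_\ep/G$, and the proof is
complete.
\end{proof}

\noindent Together with Lemma~\ref{lm:sections} this gives the criterion
that we shall use.

\begin{corollary}\label{cor:criterion}
Suppose that $M_n(A_Z)$ is properly infinite, or that $Z$ is connected and
$M_n(A_Z)$ is infinite. Then there is a closed $G$-invariant set
$S\subseteq Y\times Q$, disjoint from $Z$, such that $S/G\to X$ is
cohomologically injective.
\end{corollary}

\section{Two families of examples}

\noindent By \eqref{eq:h}, the projection $p$ dominates the unit wherever
some $h_\alpha$ is less than $1$, and the frame cannot bring more than $n$
of the numbers $h_\alpha$ close to $1$. In the first family we use $X$ to
prescribe which of the $h_\alpha$ must stay away from $1$. In the second
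we let $\Gamma$ permute them.

\begin{example}\label{ex:general}
Let $k\ge1$ and $d\ge0$ be such that $n=k(d+1)-1$ is positive. Suppose
that $X_0\subseteq X$ is closed and that $\eta$ is a non-zero element of
$H^d(X,X_0;\Z)$. By the definition of \v Cech cohomology there are a
finite simplicial complex $K$, a subcomplex $K_0$, and a continuous map
$\tau\colon(X,X_0)\to(K,K_0)$ such that $\eta$ belongs to the image of
$\tau^*$. Let $\tau_i(x)$ be the barycentric coordinate of $\tau(x)$ at
the vertex $i$.

Take $\Gamma$ trivial. Choose pairwise disjoint sets $J_i\subseteq\N$ with
$k$ elements each, one for every vertex $i$ of $K$, and put
$$\lambda_i=\sum_{\alpha\in J_i}(1-h_\alpha),\qquad
Z=\{(x,\varphi)\in X\times Q:\lambda_i(\varphi)\ge\tau_i(x)
\text{ for all }i\}.$$
The set $Z$ is closed and $G$-invariant. Let $A=A_Z$.
\end{example}

\begin{proposition}\label{prop:general}
The algebra $A$ in Example~\ref{ex:general} is a continuous, unital,
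nuclear $C(X)$-algebra with the following properties.
\begin{enumerate}
\item[(i)] $M_k(A_x)$ is non-zero and properly infinite for all $x\in X$.
\item[(ii)] $M_{k(d+1)-1}(A)$ is not properly infinite.
\item[(iii)] If $X$ is connected, then $M_{k(d+1)-1}(A)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varphi_0\in Q$ such that $\xi_1,\dots,\xi_n$ lie in the range of
a generator whose index belongs to none of the sets $J_i$. Then
$\lambda_i(\varphi_0)=k$ for all $i$. The functions $\lambda_i$ are
concave, so each fibre $Z_x$ of $Z\to X$ is convex, and it contains
$\varphi_0$. Hence $Z$ is connected if $X$ is. If $(x,\varphi)\in Z$ and
$0<t<1$, then
$$\lambda_i\big((1-t)\varphi+t\varphi_0\big)\ge(1-t)\tau_i(x)+t.$$
The right-hand side is either greater than $\tau_i(x)$ or equal to $1$. So
$(1-t)\varphi+t\varphi_0$ belongs to $Z_{x'}$ for all $x'$ near $x$, which
shows that $Z\to X$ is open. By \eqref{eq:fibrenorm} and
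Lemma~\ref{lm:structure}~(i) we have
$\|a_x\|=\max\{\|a(x,\varphi)\|:\varphi\in Z_x\}$ for $a\in A$. It follows
that $A$ is continuous and that its fibres are non-zero.

(i). Given $x$, choose $i$ with $\tau_i(x)>0$. By \eqref{eq:h},
$$\sum_{\alpha\in J_i}s_\alpha^*ps_\alpha\ge\lambda_i\ge\tau_i
\quad\text{in }D_Z.$$
Hence $1\precsim p_x\otimes1_k$ over the fibre $(D_Z)_x$. That fibre is
properly infinite, and therefore so is $p_x\otimes1_k$.

(ii) and (iii). Suppose that one of them fails, and take $S$ as in
Corollary~\ref{cor:criterion}. Consider the $G$-invariant continuous
functions
$$f_i(x,\varphi)=\max\{\tau_i(x)-\lambda_i(\varphi),\,0\}$$
on $S$. They have no common zero, because $S$ is disjoint from $Z$. At
most $d$ of them are non-zero at any point. Indeed, if $I$ is a set of
$d+1$ vertices, then \eqref{eq:h} gives
$$\sum_{i\in I}\lambda_i\ge k(d+1)-n=1\ge\sum_{i\in I}\tau_i.$$
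Moreover, $f_i$ vanishes wherever $\tau_i$ does. The numbers
$f_i/\sum_jf_j$ are thus the barycentric coordinates of a map $f$ from
$S/G$ to the $(d-1)$-skeleton of $K$, and $f(x,\varphi)$ lies in the
smallest simplex containing $\tau(x)$. The straight line homotopy between
$f$ and $(x,\varphi)\mapsto\tau(x)$ keeps the points over $X_0$ in $K_0$.
It follows that $\eta$ pulls back to zero on $S/G$ (relative to the part
over $X_0$). When $d=0$ the skeleton is empty, so $S$ is empty and the
conclusion is the same. This contradicts cohomological injectivity.
\end{proof}

\begin{example}\label{ex:torus}
Let $n\ge1$, and let $\ell>n$ be an odd prime. Let $Y=\T^n$, and let
$\Gamma\cong(\Z/\ell)^n$ be the group of points of order dividing $\ell$,
acting by translation. Then $X=Y/\Gamma$ is again an $n$-torus. Put
$$Q_0=\{\varphi\in Q:h_\alpha(\varphi)\le n/(n+1)
\text{ for all }\alpha\in\Gamma\},\qquad Z=Y\times Q_0.$$
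The set $Q_0$ is non-empty, closed, convex and $G$-invariant. Let $A=A_Z$.

Let $F$ be the corner cut out by $p$ in the algebra of $U(n)$-invariant
elements of $C(Q_0,B)+\cK(E_{Q_0})$, where $E_{Q_0}$ is defined as in
Section~\ref{sec:module} with $Y$ omitted. The group $\Gamma$ acts on $F$.
Since $\cD_Z=C(Y)\otimes(C(Q_0,B)+\cK(E_{Q_0}))$, we have
$$A=C(Y,F)^\Gamma.$$
So $A$ is the section algebra of a locally trivial bundle over $X$ with
fibre $F$. By \eqref{eq:h}, $s_\alpha^*ps_\alpha\ge1/(n+1)$ for
$\alpha\in\Gamma$. Hence $1\precsim p$ in the algebra of $U(n)$-invariant
elements, and $F$ is properly infinite.
\end{example}

\begin{proposition}\label{prop:torus}
If $A$ is as in Example~\ref{ex:torus}, then $M_n(A)$ is finite.
\end{proposition}

\begin{proof}
Suppose not. As $Z$ is connected, there is a set $S$ as in
Corollary~\ref{cor:criterion}. At each point of $S$ at least one of the
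functions
$$f_\alpha=\max\{h_\alpha-n/(n+1),\,0\},\qquad\alpha\in\Gamma,$$
is non-zero, and by \eqref{eq:h} at most $n$ of them are. After
normalization they define a $\Gamma$-equivariant map from $S/U(n)$ to the
$(n-1)$-skeleton $K$ of the simplex with vertex set $\Gamma$. The
stabilizer of a point of $K$ acts freely on a non-empty set of at most $n$
vertices. Every non-trivial subgroup of $\Gamma$ has at least $\ell$
elements, so $\Gamma$ acts freely on $K$.

The principal $\Gamma$-bundle $S/U(n)\to S/G$ is therefore pulled back
from the $(n-1)$-dimensional space $K/\Gamma$, and its characteristic
classes of degree $n$ vanish. But it is also pulled back from $Y\to X$.
The characteristic classes of $Y\to X$ given by the $n$ coordinate
homomorphisms $\Gamma\to\Z/\ell$ form a basis of $H^1(X;\Z/\ell)$, and
their product is a non-zero element of $H^n(X;\Z/\ell)$. This contradicts
cohomological injectivity.
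\end{proof}

\section{Proper infiniteness and dimension}

\noindent The integral cohomological dimension $\dim_\Z X$ is the supremum
of those $d$ for which $H^d(X,X_0;\Z)\ne0$ for some closed set
$X_0\subseteq X$. It is at most $\dim X$. By a theorem of Alexandroff the
two dimensions agree if $\dim X<\infty$, and they also agree if
$\dim_\Z X\le1$; see \cite{Kuz}. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a non-empty compact Hausdorff space of finite covering
dimension, and let $k$ and $n$ be natural numbers. The following
statements are equivalent:
\begin{enumerate}
\item[(i)] $n\ge k(\dim X+1)$.
\item[(ii)] $M_n(A)$ is properly infinite whenever $A$ is a unital
$C(X)$-algebra such that $M_k(A_x)$ is properly infinite for all $x\in X$.
\item[(iii)] The conclusion of {\rm(ii)} holds for those $A$ that in
addition are continuous and nuclear.
\end{enumerate}
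If $X$ is connected, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $M_n(A)$ is infinite for every non-zero $A$ as in {\rm(iii)}.
\end{enumerate}
Without the assumption that $X$ is finite dimensional, {\rm(iii)} still
implies that $n\ge k(\dim_\Z X+1)$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Proposition~\ref{prop:upper}, and
(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are clear.

Let $X$ be arbitrary, and suppose that $n<k(\dim_\Z X+1)$. Choose $d$ and
$X_0$ with $n\le k(d+1)-1$ and $H^d(X,X_0;\Z)\ne0$, and let $A$ be the
corresponding algebra from Example~\ref{ex:general}. By
Proposition~\ref{prop:general}, $M_k(A_x)$ is properly infinite for all
$x$, while $M_{k(d+1)-1}(A)$ is not properly infinite. Hence $M_n(A)$ is
not properly infinite. If $X$ is connected, then $M_n(A)$ is a corner of a
finite \Cs, and so it is finite. This proves the last claim of the
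theorem. By Alexandroff's theorem it also proves (iii) $\Rightarrow$ (i)
and, for connected $X$, (iv) $\Rightarrow$ (i).
\end{proof}

\noindent If $X$ is metrizable, the algebras in (iii) and (iv) can also be
required to be separable, by Lemma~\ref{lm:structure}~(ii). The first part
of the next corollary contains the converse of
\cite[Proposition~6.4]{BRR}. That proper infiniteness can fail for
$X=[0,1]$ is the result of \cite{RRT}.

\begin{corollary}\label{cor:low}
Let $X$ be any non-empty compact Hausdorff space, and let $A$ range over
the unital $C(X)$-algebras with properly infinite fibres.
\begin{enumerate}
\item[(i)] Every $A$ is properly infinite if and only if $X$ is totally
disconnected.
\item[(ii)] Every $M_2(A)$ is properly infinite if and only if
$\dim X\le1$.
\item[(iii)] If $\dim_\Z X=\infty$, for example if $X$ is the Hilbert
cube, then there is no $n$ such that every $M_n(A)$ is properly infinite.
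\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $k=1$, together with the fact that
$\dim X=\dim_\Z X$ when $\dim_\Z X\le1$.
\end{proof}

\noindent For a pull-back of two properly infinite \Cs s along surjections
the $2\times2$ matrices are properly infinite,
\cite[Proposition~2.7]{BRR}. When more algebras are glued together, each
of them can cost one more row and column.

\begin{corollary}
For each $n\ge1$ there is a non-zero, separable, unital, nuclear \Cs{} $A$
with closed ideals $I_0,\dots,I_n$ such that $I_0\cap\dots\cap I_n=0$,
each $A/I_j$ is properly infinite, and $M_n(A)$ is finite.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives a $C([0,1]^n)$-algebra $A$ with properly
infinite fibres for which $M_n(A)$ is finite. The proof of
Proposition~\ref{prop:upper} gives closed sets $F_0,\dots,F_n$ that cover
$[0,1]^n$ and for which $A_{F_j}$ is properly infinite. Let $I_j$ be the
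kernel of $A\to A_{F_j}$.
\end{proof}

\begin{theorem}\label{thm:torus}
For each $n\ge1$ there is a locally trivial bundle over $\T^n$, with
separable, unital, nuclear, properly infinite fibre, whose section algebra
$A$ has $M_n(A)$ finite and $M_{n+1}(A)$ properly infinite.
\end{theorem}

\begin{proof}
Take the algebra in Example~\ref{ex:torus}, and apply
Propositions~\ref{prop:torus} and \ref{prop:upper}. The fibre is separable
and nuclear because it is a quotient of $A$.
\end{proof}

\section{Concluding remarks}

\noindent Our results do not cover all base spaces. For $k=1$ we have
shown that the least admissible matrix size lies between $\dim_\Z X+1$ and
$\dim X+1$. This determines it, except for spaces of infinite covering
dimension and finite cohomological dimension. Such spaces exist by a
theorem of Dranishnikov, \cite{Dra}.

\begin{question}
Suppose that $M_n(A)$ is properly infinite for every unital $C(X)$-algebra
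$A$ with properly infinite fibres. Does it follow that $\dim X<n$?
\end{question}

\noindent By Corollary~\ref{cor:low} the answer is yes for $n\le2$.

For locally trivial bundles the dimension is not the right invariant in
general. If $X$ is covered by $m$ open sets over which the bundle is
trivial, then $M_m(A)$ is properly infinite by Lemma~\ref{lm:partition}.
Over a sphere of any dimension it therefore suffices to pass to $M_2(A)$.
Theorem~\ref{thm:torus} shows that this bound is attained for tori.

\begin{question}
Let $X$ be a connected finite complex. Is the least matrix size that works
for all locally trivial bundles over $X$ with properly infinite fibre equal
to the least number of open sets, each contractible in $X$, that cover
$X$?
\end{question}

\noindent Finally, the fibres in our examples are not simple, and we do
not know whether Theorem~\ref{thm:main} remains true if one only allows
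simple nuclear fibres. It does not remain true for unital Kirchberg
algebras. A separable unital $C(X)$-algebra with such fibres over a finite
dimensional compact metrizable space absorbs $\cO_\infty$ by \cite{HRW},
and so it is properly infinite.

\end{document}
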